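\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\IC}{\mathbb{C}}\newcommand{\IF}{\mathbb{F}}\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}\newcommand{\IT}{\mathbb{T}}\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}\newcommand{\CM}{\mathcal{M}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}\newcommand{\CU}{\mathcal{U}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ad}{\operatorname{Ad}}\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremoz}{Theorem}
\newtheorem*{coroz}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
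\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questionoz}{Question}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\thesection.\arabic{equation}}

\title[Approximate innerness of diagonal quasi-free actions]{On approximate innerness of diagonal quasi-free actions on graph \cstar-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when an action by diagonal quasi-free automorphisms on the \cstar-algebra of a countable graph is strongly approximately inner in the sense of Izumi. No assumption is made on the group, on the graph or on outerness. The implementing unitaries are constructed directly, by combining a marker argument on the path space with a perturbation at each short periodic orbit. As an application, we characterize approximate representability for such actions of finite abelian groups on all purely infinite Cuntz-Krieger algebras.
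\end{abstract}

\maketitle

\section*{Introduction}

Cuntz-Krieger algebras \cite{CK} and graph \cstar-algebras \cite{Raeburn} carry a large supply of symmetries that can be read off from the generators. Among the most basic are the diagonal quasi-free automorphisms (cf.\ \cite{Zacharias}), which fix the vertex projections and act linearly on the edges. A typical action of this kind comes from a labelling $c$ of the edges of a graph $E$ by characters of a group $G$, via
\[
\sigma^c_g(s_e)=c(e)(g)\,s_e .
\]

In his work on the Rokhlin property, Izumi \cite{IzumiI} singled out two approximation properties of an action $\sigma$. It is strongly approximately inner if each $\sigma_g$ is a limit of inner automorphisms given by $\sigma$-invariant unitaries. It is approximately representable if these unitaries can moreover be taken to form approximate representations. For finite abelian groups, the second property is dual to the Rokhlin property.

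Izumi proved that quasi-free actions of finite abelian groups on Cuntz algebras are strongly approximately inner \cite[Proposition~5.6]{IzumiI}. Barlak and Szab\'o \cite[Corollary~2.7]{BS} extended this to outer diagonal quasi-free actions of finite abelian groups on Cuntz-Krieger algebras of aperiodic matrices. They asked whether it holds for all simple, purely infinite Cuntz-Krieger algebras. A positive answer can now be read off from the uniqueness theorem of Gabe and Szab\'o \cite{GS}, because each $\sigma_g$ is equivariantly homotopic to the identity. By work of Izumi \cite{IzumiMin}, the same reasoning covers faithful minimal actions of compact abelian groups whose fixed point algebra is a Kirchberg algebra; see also \cite{Gabe,MS} for quasi-free actions in this setting. These results do not apply when the fixed point algebra is stably finite or not simple, and there the conclusion can fail. This leaves the following problem.

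\begin{questionoz}
Exactly which actions by diagonal quasi-free automorphisms on graph \cstar-algebras are strongly approximately inner?
\end{questionoz}

We give a complete answer. Write characters additively, and let $c(\mu)$ be the sum of the labels along a path $\mu$. We call a primitive closed path $\gamma$ at a vertex $v$ \emph{$c$-isolated} if its powers are the only closed paths $\mu$ at $v$ with $c(\mu)\in\IZ c(\gamma)$. Such a path is always a simple cycle.

\begin{theoremoz}[see Theorem~\ref{main} and Corollary~\ref{cor:main}]
Let $E$ be a countable graph and $G$ a group. An action $G\curvearrowright\cstar(E)$ by diagonal quasi-free automorphisms is strongly approximately inner if and only if it is conjugate to $\sigma^c$ for a labelling $c$ that vanishes on all $c$-isolated paths.
\end{theoremoz}

More precisely, we determine which automorphisms of the form $s_e\mapsto\chi(e)s_e$ can be approximated by means of $\sigma^c$-invariant unitaries. For finite groups, this identifies the exact range of validity of the theorem of Barlak and Szab\'o.

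\begin{coroz}[see Corollary~\ref{cor:K}]
A countable graph $E$ satisfies Condition \textup{(K)} if and only if every action of a finite abelian group on $\cstar(E)$ by diagonal quasi-free automorphisms is strongly approximately inner. In this case, the same is true for all continuous circle actions by such automorphisms.
\end{coroz}

The proofs in \cite{IzumiI,BS} follow R{\o}rdam \cite{Rordam93,Rordam95} in deriving an approximate cohomology vanishing from the Rokhlin property of a shift. That property is imported from results on simple \cstar-algebras; see \cite{BKRS,Kishimoto,Nakamura}, and \cite{Holton} for aperiodic shifts of finite type. In our generality the shift need not have the Rokhlin property, and we work on the path space instead. There a version of Krieger's marker argument \cite{Krieger} shows that only periodic orbits of small period can obstruct the approximation. An orbit that is not isolated is then dealt with by a non-commutative perturbation supported near it. This perturbation is based on Berg's technique \cite{Berg}, which also underlies Kishimoto's construction of Rokhlin towers in \cite{Kishimoto}. No classification result is used.

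Allowing infinite groups pays off even if one only cares about finite ones. Applied to $G\times\IT$, our theorem produces approximate eigenvectors of the shift in the invariant part of the AF core. These can replace Rokhlin towers in R{\o}rdam's argument, and we use them to decide approximate representability, which was the property motivating \cite{BS}.

\begin{theoremoz}[see Theorem~\ref{thm:rep} and Corollary~\ref{cor:simple}]
Let $E$ be a finite graph without sinks that satisfies Condition \textup{(K)}, and let $c$ be a labelling by characters of a finite abelian group $G$. Then $\sigma^c$ is approximately representable if and only if the finite system \eqref{eq:system} of linear equations in $K_0$ has a solution. If $E$ is strongly connected, this happens exactly when the $\widehat G$-module $K_0(\cstar(E)\rtimes_{\sigma^c}G)$ is relatively projective.
\end{theoremoz}

This covers all purely infinite Cuntz-Krieger algebras, simple or not. The closest earlier results are Izumi's characterization for cyclic groups of prime power order acting on $\CO_n$ \cite{IzumiII}, and the theorem of Goldstein and Izumi \cite{GI} for $\CO_\infty$. The idea of a module-theoretic obstruction is due to Izumi \cite{IzumiII}. We do not determine approximate representability outside of the purely infinite case.

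\section{Preliminaries}

\begin{nota}
Throughout, $E=(E^0,E^1,r,s)$ is a countable directed graph. The algebra $\cstar(E)$ is universal for orthogonal projections $p_v$ ($v\in E^0$) and partial isometries $s_e$ ($e\in E^1$) with orthogonal ranges such that $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\leq p_{s(e)}$, and such that $p_v=\sum_{s(e)=v}s_es_e^*$ whenever this sum is finite and non-empty.

A path $\mu=e_1\cdots e_k$ satisfies $r(e_i)=s(e_{i+1})$. We put $|\mu|=k$ and $s_\mu=s_{e_1}\cdots s_{e_k}$. Vertices are paths of length zero, with $s_v=p_v$. A path is closed at $v$ if $s(\mu)=r(\mu)=v$. A closed path of positive length is primitive if it is not a power of a shorter one. Condition (K) says that for every primitive closed path $\gamma$ at a vertex $v$, some closed path at $v$ is not a power of $\gamma$.

We write $\CU_0(B)$ for the identity component of the unitary group $\CU(B)$ of a unital \cstar-algebra $B$.
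\end{nota}

\begin{defi}[cf.\ \cite{BS}]
An automorphism of $\cstar(E)$ is diagonal quasi-free if it fixes every $p_v$ and maps the closed linear span of $\set{s_e\mid e\in E^1}$ onto itself.

Let $G$ be a group and $\Gamma=\operatorname{Hom}(G,\IT)$, written additively. A labelling is a map $c:E^1\to\Gamma$, which we extend additively to finite paths. It defines the action $\sigma^c:G\curvearrowright\cstar(E)$ with $\sigma^c_g(p_v)=p_v$ and $\sigma^c_g(s_e)=c(e)(g)s_e$.
\end{defi}

Averaging over the closure of the image of $G$ in $\IT^{E^1}$ shows that
\begin{equation}\label{eq:fix}
\cstar(E)^{\sigma^c}=\overline{\operatorname{span}}\set{s_\mu s_\nu^*\mid c(\mu)=c(\nu)}.
\end{equation}

\begin{rem}
The Cuntz-Krieger algebra $\CO_A$ is $\cstar(E_A)$, where $E_A$ has an edge $(i,j)$ from $i$ to $j$ whenever $A(i,j)=1$, and $s_{(i,j)}=s_is_js_j^*$. It is purely infinite precisely when $E_A$ satisfies Condition (K); see \cite{HS}. By \cite[Proposition~1.8]{BS}, each action of an abelian group on $\CO_A$ by diagonal quasi-free automorphisms in the sense of that paper is conjugate to one with $\sigma_g(s_i)=\eta_i(g)s_i$. This is $\sigma^c$ for $c(i,j)=\eta_i$.
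\end{rem}

\begin{defi}[cf.\ {\cite[Definition~3.6]{IzumiI}}]
An action $\sigma:G\curvearrowright B$ on a separable \cstar-algebra is strongly approximately inner if for every $g\in G$ there are $\sigma$-invariant unitaries $u_n\in\CM(B)$ with $\ad(u_n)\to\sigma_g$ in point-norm.

If $B$ is unital and $G$ is finite abelian, then $\sigma$ is approximately representable if there is a unitary representation $V$ of $G$ in $(B^\sigma)_\infty=\ell^\infty(\IN,B^\sigma)/c_0(\IN,B^\sigma)$ with $V_gxV_g^*=\sigma_g(x)$ for all $x\in B$ and $g\in G$.
\end{defi}

The next result shows that nothing is lost by working with labellings.

\begin{prop}\label{prop:diag}
Let $\sigma:G\curvearrowright\cstar(E)$ be an action by diagonal quasi-free automorphisms. In each of the following cases, $\sigma$ is conjugate to $\sigma^c$ for some labelling $c$:
\begin{enumerate}[label=\textup{\arabic*)},leftmargin=*]
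\item $G$ is abelian and there are only finitely many edges between any two vertices;
\item $G$ is compact abelian and $\sigma$ is continuous;
\item $\sigma$ is strongly approximately inner.
\end{enumerate}
\end{prop}
\begin{proof}
The closed span $H_{v,w}$ of the $s_e$ with $s(e)=v$ and $r(e)=w$ is a Hilbert space, with $t^*t'=\langle t,t'\rangle p_w$, and $G$ acts on it unitarily. By universality, any choice of unitaries on these spaces defines an automorphism of $\cstar(E)$. It therefore suffices to show that each $H_{v,w}$ has an orthonormal basis of common eigenvectors. This is clear in the first two cases.

In the third case the $\sigma_g$ commute with each other, being limits of equivariant automorphisms. Suppose that a unit vector $t\in H_{v,w}$ is orthogonal to all common eigenvectors. The orthogonal complement of the eigenvectors has no non-zero finite dimensional invariant subspace, so the representation on it is weakly mixing. Thus there are $g_n\in G$ such that $t_n=\sigma_{g_n}(t)$ tends weakly to zero; see \cite{BR}.

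Fix $g\in G$ and put $t'=\sigma_g(t)$ and $t_n'=\sigma_{g_n}(t')=\sigma_g(t_n)$. Then $\|s_e^*t_n\|\to0$ and $\|s_e^*t_n'\|\to0$ for every edge $e$. It follows that
\[
\big\|t_n'^*xt_n-\langle t',t\rangle\,t_n^*xt_n\big\|\to0\quad\text{for all }x\in\cstar(E).
\]
Indeed, the expression vanishes if $x$ is a vertex projection, and both terms tend to zero for all other monomials $x=s_\mu s_\nu^*$. If $x=p_vup_v$ for an invariant unitary multiplier $u$, then this norm does not depend on $n$. Hence $t'^*ut=\langle t',t\rangle t^*ut$. Given $\eps>0$, we may choose $u$ with $\|ut-t'u\|\leq\eps$, and then
\[
|\langle t',t\rangle|\geq\|t'^*ut\|\geq\|p_wu\|-\eps=1-\eps.
\]
So $\sigma_g(t)\in\IT t$ for all $g$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:words}
Let $\gamma$ and $\rho$ be closed paths at $v$, with $\gamma$ primitive. If $\rho\gamma$ is an initial segment of $\gamma^\infty=\gamma\gamma\cdots$, then $\rho$ is a power of $\gamma$. The same conclusion holds if $\rho^k$ is a power of $\gamma$ for some $k\geq1$.
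\end{lemma}
\begin{proof}
Write $\rho=\gamma^j\alpha$ and $\gamma=\alpha\beta$ with $|\alpha|<|\gamma|$. Reading the next $|\gamma|$ edges of $\gamma^\infty$ gives $\gamma=\beta\alpha$. Commuting words are powers of a common word, so $|\alpha|=0$ by primitivity. If $\rho^k$ is a power of $\gamma$, then $\rho\gamma^\infty=\gamma^\infty$ and the first part applies.
\end{proof}

\begin{defi}
Let $c$ be a labelling. A primitive closed path $\gamma$ at $v$ is $c$-isolated if every closed path $\mu$ at $v$ with $c(\mu)\in\IZ c(\gamma)$ is a power of $\gamma$.
\end{defi}

\begin{rem}\label{rem:isolated}
1) A $c$-isolated path $\gamma$ is a simple cycle. Otherwise $\gamma=\alpha\delta\beta$, where $\delta$ and $\alpha\beta$ are closed of positive length. The path $\alpha\beta\alpha\delta\delta\beta$ has the same length and label as $\gamma^2$, so the two agree. Then $\beta\alpha$ commutes with $\delta$, which contradicts primitivity.

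2) Suppose that every $c(e)$ has finite order modulo $\IZ c(\gamma)$. By Lemma~\ref{lem:words}, $\gamma$ is then $c$-isolated if and only if all closed paths at $v$ are powers of $\gamma$. In this case we say that $\gamma$ violates Condition (K).
\end{rem}

\section{Main results}

We begin with the commutative part of the argument, a variant of Krieger's marker lemma \cite{Krieger} for maps that need not be invertible.

\begin{lemma}\label{lem:marker}
Let $X$ be a compact, totally disconnected metrizable space, $\tau:X\to X$ a continuous map and $N\geq1$. Suppose that the set $P$ of periodic points of period less than $N$ is finite. Let $f\in C(X,\IT)$ have product $1$ over every orbit in $P$. Then there is $b\in C(X,\IT)$ with $\|f-b\cdot\overline{b\circ\tau}\|\leq 8/N$.
\end{lemma}
\begin{proof}
Write $f\sim f'$ if $f\overline{f'}=b\cdot\overline{b\circ\tau}$ for some $b\in C(X,\IT)$. This relation respects products, and $f\sim f\circ\tau$. Call a clopen set $Y$ sparse if $Y\cap\tau^{-j}(Y)=\emptyset$ for $0<j<N$. Preimages under $\tau$ of sparse sets are sparse. Call a function in $C(X,\IT)$ sparse if it is supported in a sparse set, that is, equal to $1$ outside of it.

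We claim that the product of two sparse functions $k,k'$ is equivalent to a sparse function. Let them be supported in sparse sets $Y,Y'$, and put
\[
Y''=\tau^{-N}(Y')\setminus\bigcup_{j=1}^{2N-1}\tau^{-j}(Y),\qquad Y_0=\tau^{-N}(Y)\cup Y''.
\]
Let $0<j<N$. If $x\in\tau^{-N}(Y)$, then $\tau^j(x)\in\tau^{-(N-j)}(Y)$, so $\tau^j(x)\notin Y''$. If $x\in Y''$, then $x\notin\tau^{-(N+j)}(Y)$, so $\tau^j(x)\notin\tau^{-N}(Y)$. Hence $Y_0$ is sparse. Using a clopen partition, factor $k'\circ\tau^N=k''k_1\cdots k_{2N-1}$ with $k''$ supported in $Y''$ and $k_j$ supported in $\tau^{-j}(Y)$. Then
\[
kk'\sim(k\circ\tau^{2N})(k''\circ\tau^N)\prod_{j=1}^{2N-1}k_j\circ\tau^{2N-j},
\]
and the right hand side is supported in $\tau^{-N}(Y_0)$. This proves the claim.

By assumption, the equation $f=b\cdot\overline{b\circ\tau}$ can be solved on $P$. Extending a solution to a locally constant function, we get $f\sim f_1$ with $f_1|_P=1$. Choose $f_2\in C(X,\IT)$ with $\|f_1-f_2\|\leq1/N$ that equals $1$ on a clopen neighbourhood of $P$. Every point outside of $P$ has a sparse neighbourhood, so $f_2$ is a finite product of sparse functions. By the claim, $f_2\sim f_3$ with $f_3$ supported in a sparse set $Y$. As $X$ is totally disconnected, $f_3=\exp(ih)$ for a real continuous function $h$ with $|h|\leq2\pi$ that vanishes outside of $Y$. Finally,
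\[
f_3\sim\exp\Big(\frac iN\sum_{j=0}^{N-1}h\circ\tau^j\Big).
\]
The summands have disjoint supports, so this function is within $2\pi/N$ of $1$. The total error is at most $(1+2\pi)/N$.
\end{proof}

The following is a continuous form of Berg's technique \cite{Berg}.

\begin{lemma}\label{lem:berg}
Let $\CH$ have the orthonormal basis $\set{\delta_*}\cup\set{\delta_j\mid j\in\IZ}$, and let $U$ be the unitary with $U\delta_*=\delta_*$ and $U\delta_j=\delta_{j+1}$. Let $\theta\in\IR$, and let $\Delta(t)$ be the unitary that multiplies $\delta_*$ by $e^{i\theta t}$ and fixes all $\delta_j$. For every $\eps>0$ there are $L\geq1$ and a norm-continuous path of unitaries $W(t)$, $t\in[0,1]$, such that $W(0)=1$, each $W(t)$ fixes all $\delta_j$ with $j\notin\set{0,\dots,L-1}$, and
\[
\|W(t)-\Delta(t)UW(t)U^*\|\leq\eps\quad\text{for all }t\in[0,1].
\]
\end{lemma}
\begin{proof}
Choose $n$ with $|\theta|/n\leq\eps/4$ and put $\lambda_j=e^{i\theta j/n}$. Let $I_1,\dots,I_n$ be disjoint intervals in $\IN$ of the same length $\ell$. Set $\xi_0=\delta_*$ and $\xi_j=\ell^{-1/2}\sum_{k\in I_j}\lambda_j^{-k}\delta_k$ for $1\leq j\leq n$. Let $P$ be the projection onto the span of the $\xi_j$. Let $\Lambda$ be the operator with $\Lambda=P\Lambda P$ and $\Lambda\xi_j=\lambda_j\xi_j$, and put $Q=U-\Lambda$. Since $\|U\xi_j-\lambda_j\xi_j\|\leq\sqrt{2/\ell}$, we have $\|PQ\|,\|QP\|\leq\eps/8$ for large $\ell$.

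Let $R_k(r)$ be the rotation by $\pi r/2$ in the plane spanned by $\xi_0$ and $\xi_k$. For $t=(k-1+r)/n$ with $1\leq k\leq n$ and $r\in[0,1]$, define
\[
W(t)=R_k(r)R_{k-1}(1)\cdots R_1(1).
\]
Conjugating $\Lambda$ by $R_{k-1}(1)\cdots R_1(1)$ yields the diagonal operator with entries
\[
\lambda_{k-1},\lambda_0,\dots,\lambda_{k-2},\lambda_k,\dots,\lambda_n.
\]
On the plane of $\xi_0$ and $\xi_k$, both $W(t)\Lambda W(t)^*$ and $\Delta(t)\Lambda$ are therefore within $|\theta|/n$ of the scalar $\lambda_k$. On the other $\xi_j$, both are diagonal with entries differing by at most $|\theta|/n$. Hence $\|W\Lambda-\Delta\Lambda W\|\leq\eps/2$, where we drop $t$ from the notation. As $Q^*\delta_*=0$, we have $\Delta Q=Q$, and thus
\[
(WU-\Delta UW)-(W\Lambda-\Delta\Lambda W)=(W-1)PQ-QP(W-1).
\]
The right hand side has norm at most $\eps/2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\sigma:G\curvearrowright B$ be an action on a unital \cstar-algebra. Let $S,T\in B$ be isometries with $S^*T=0$. Suppose that $\sigma_g(S)=\eta(g)S$ and $\sigma_g(T)=\eta(g)^mT$ for a character $\eta$, some $m\geq1$ and all $g\in G$. Write $\Phi(x)=SxS^*+1-SS^*$. Then for all $\theta\in\IR$ and $\eps>0$ there are $w\in\CU_0(B^\sigma)$ and $j,n\geq1$ such that
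\[
\|w-e^{i\theta h}\Phi(w)\|\leq\eps,\qquad\text{where }h=\frac1n\sum_{k=j+1}^{j+n}S^kS^{*k}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:berg} with $\eps/2$ and put $W'=UWU^*$. We regard $W$, $W'$ and $\Delta$ as paths of unitary matrices indexed by $I=\set{*,0,\dots,L}$. The isometries
\[
V_*=S^{L+m},\qquad V_k=S^kTS^{L-k}\quad(0\leq k\leq L)
\]
have orthogonal ranges, and all of them are eigenvectors for the character $\eta^{L+m}$. For a continuous path $Y$ of unitary $I\times I$-matrices with $Y(0)=1$ and a positive contraction $y\in B^\sigma$, define by functional calculus
\[
Y[y]=1+\sum_{k,l\in I}V_k\,(Y-1)_{kl}(y)\,V_l^*\in\CU(B^\sigma).
\]
For fixed $y$, this is multiplicative in $Y$, and $\|Y[y]-Y'[y]\|\leq\sup_t\|Y(t)-Y'(t)\|$.

We have $SV_*=V_*S$ and $SV_k=V_{k+1}S$ for $0\leq k<L$. Also $Sf(y)S^*=f(SyS^*)$ whenever $f(0)=0$. Since row and column $L$ of $W-1$ vanish, it follows that
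\[
\Phi(W[y])=W'[SyS^*].
\]
Take $y=\frac1n\sum_{k=1}^nS^kS^{*k}$. Then $y$ and $SyS^*$ commute and differ by at most $1/n$. By uniform continuity of $W'$, we may fix $n$ such that $\|W'[SyS^*]-W'[y]\|\leq\eps/2$. Put $w=W[y]$. Then
\[
\|w-\Delta[y]\Phi(w)\|\leq\|W[y]-(\Delta W')[y]\|+\eps/2\leq\eps.
\]
Moreover $\Delta[y]=\exp(i\theta V_*yV_*^*)$ has the required form with $j=L+m$, and the path $r\mapsto W[ry]$ connects $1$ to $w$.
\end{proof}

\begin{nota}\label{nota:paths}
Fix a labelling $c$. Let $\CU_c$ be the group of unitaries in $1+\cstar(E)^{\sigma^c}\subset\CM(\cstar(E))$ that commute with all vertex projections.

For a finite subgraph $F\subset E$, let $X_F$ be the set of all finite and infinite paths in $F$, including the vertices. Let $Z(\mu)\subset X_F$ consist of the paths that begin with $\mu$. The sets $Z(\mu)$ and their complements generate a compact, totally disconnected metrizable topology. The shift $\tau:X_F\to X_F$, which deletes the first edge and fixes the vertices, is continuous.

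The functions $1_{Z(\mu)}$ are linearly independent and multiply like the projections $s_\mu s_\mu^*$. Hence $1_{Z(\mu)}\mapsto s_\mu s_\mu^*$ defines a $*$-homomorphism $\iota:C(X_F)\to\cstar(E)$. For $f\in C(X_F,\IT)$ we put $\tilde f=1+\iota(f-1)\in\CU_c$. Checking on the functions $1_{Z(\mu)}$ gives
\begin{equation}\label{eq:cov}
s_e\tilde f=\widetilde{f\circ\tau}\,s_e\quad\text{for all }e\in F^1.
\end{equation}
\end{nota}

The next lemma changes a cocycle at one periodic point that is not isolated.

\begin{lemma}\label{lem:local}
Let $F\subset E$ be a finite subgraph. Let $\gamma$ be a primitive closed path in $F$ that is not $c$-isolated in $E$, and let $P\subset X_F\setminus\set{\gamma^\infty}$ be finite. For all $z\in\IT$ and $\eps>0$ there are $f\in C(X_F,\IT)$ and $u\in\CU_c$ such that $f(\gamma^\infty)=z$, $f|_P=1$ and
\[
\|us_eu^*-\tilde fs_e\|\leq\eps\quad\text{for all }e\in F^1.
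\]
\end{lemma}
\begin{proof}
Let $v=s(\gamma)$. Choose a closed path $\mu$ at $v$ with $c(\mu)\in\IZ c(\gamma)$ that is not a power of $\gamma$. By Lemma~\ref{lem:words}, $\mu\gamma^\infty\neq\gamma^\infty$. For large $l$ we can thus write $\mu\gamma^l=\gamma^k\nu$, where $\nu$ does not begin with $\gamma$, $|\nu|\geq|\gamma|$, and $c(\nu)=mc(\gamma)$ for some $m\geq1$. Apply Lemma~\ref{lem:two} to $B=p_v\cstar(E)p_v$, $S=s_\gamma$, $T=s_\nu$, the tolerance $\eps/2$ and some $\theta$ with $e^{i\theta}=z$. We obtain $w$ and $h$, and let $d=e^{i\theta h}\in\CU(B)$. Thus $\|w-d\Phi(w)\|\leq\eps/2$.

Choose $M\geq|\gamma|$ and invariant unitaries $w_0,\dots,w_M\in B$ such that
\[
w_k=w\ \text{ for }k<|\gamma|,\qquad w_M=p_v,\qquad\|w_{k+1}-w_k\|\leq\eps/2.
\]
Put $a_k=w_k-p_v$ and $a=w-p_v$. Fix $K\geq M+2$ with $Z(\gamma^K)\cap P=\emptyset$. Let $\Pi$ be the set of paths $\rho$ in $F$ with $r(\rho)=v$ and $|\rho|\leq M$ that do not end with $\gamma$. It contains $v$. We claim that
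\begin{equation}\label{eq:orth}
(s_\rho S^{K-1})^*(s_{\rho'}S^{K-1})=\delta_{\rho,\rho'}\,p_v\quad\text{for }\rho,\rho'\in\Pi.
\end{equation}
Suppose that the left hand side is non-zero and $|\rho|\leq|\rho'|$. Then $\rho'=\rho\alpha$, and $\gamma^{K-1}$ is an initial segment of $\alpha\gamma^{K-1}$. As $|\alpha\gamma|\leq(K-1)|\gamma|$, the path $\alpha\gamma$ is an initial segment of $\gamma^\infty$. So $\alpha$ is a power of $\gamma$ by Lemma~\ref{lem:words}. Since $\rho'$ does not end with $\gamma$, we get $\rho=\rho'$, as claimed.

Set $R_\rho=s_\rho S^K$. By \eqref{eq:orth}, we may define unitaries in $\CU_c$ by
\[
u=1+\sum_{\rho\in\Pi}R_\rho a_{|\rho|}R_\rho^*,\qquad D=1+S^K(d-p_v)S^{*K}.
\]
Here $D=\tilde f$ for $f=\exp\big(\frac{i\theta}n\sum_{k=j+1}^{j+n}1_{Z(\gamma^{K+k})}\big)$, so $f(\gamma^\infty)=z$ and $f|_P=1$.

Let $e\in F^1$. If $\rho'\in\Pi$ has positive length, then $R_{\rho'}^*s_e$ vanishes unless $\rho'=e\rho$. In that case $\rho\in\Pi$ and $R_{\rho'}^*s_e=R_\rho^*$. Hence
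\[
us_e-s_e=S^KaS^{*K}s_e+\sum_{e\rho\in\Pi}R_{e\rho}a_{|\rho|+1}R_\rho^*.
\]
Conversely, let $\rho\in\Pi$ with $s(\rho)=r(e)$. If $|\rho|=M$, then $a_{|\rho|}=0$. Otherwise either $e\rho\in\Pi$ or $e\rho=\gamma$. In the last case $a_{|\rho|}=a$ and $s_\rho^*=S^*s_e$. Since $S^*s_e=0$ unless $\gamma$ begins with $e$, we obtain for every $e$ that
\[
s_eu-s_e=S^{K+1}aS^{*(K+1)}s_e+\sum_{e\rho\in\Pi}R_{e\rho}a_{|\rho|}R_\rho^*.
\]
Using $a-SaS^*=w-\Phi(w)$, we conclude that
\begin{equation}\label{eq:comm}
us_e-s_eu=S^K(w-\Phi(w))S^{*K}s_e+\sum_{e\rho\in\Pi}R_{e\rho}(w_{|\rho|+1}-w_{|\rho|})R_\rho^*.
\end{equation}
By \eqref{eq:orth}, the last sum has norm at most $\eps/2$.

Next we observe that $S^{*K}s_eu=\Phi(w)S^{*K}s_e$. Both sides vanish unless $\gamma=e\rho$ for some $\rho$. Then $\rho\in\Pi$ and $S^{*K}s_e=(s_\rho S^{K-1})^*$, so \eqref{eq:orth} gives
\[
S^{*K}s_eu=S^{*K}s_e+SaR_\rho^*=(p_v+SaS^*)S^{*K}s_e=\Phi(w)S^{*K}s_e.
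\]
Therefore $(D-1)s_eu=S^K(d\Phi(w)-\Phi(w))S^{*K}s_e$. Subtracting this from \eqref{eq:comm} yields
\[
\|us_e-Ds_eu\|\leq\|w-d\Phi(w)\|+\eps/2\leq\eps.\qedhere
\]
\end{proof}

We can now prove the main technical result. A map $\chi:E^1\to\IT$, extended multiplicatively to paths, defines an automorphism $\alpha_\chi$ by $\alpha_\chi(p_v)=p_v$ and $\alpha_\chi(s_e)=\chi(e)s_e$.

\begin{theorem}\label{main}
Let $E$ be a countable graph, $c$ a labelling by characters of a group $G$, and $\chi:E^1\to\IT$ a map. The following are equivalent:
\begin{enumerate}[label=\textup{\arabic*)},leftmargin=*]
\item $\alpha_\chi=\lim_n\ad(u_n)$ for some $u_n\in\CU_c$;
\item $\alpha_\chi=\lim_n\ad(u_n)$ for some $\sigma^c$-invariant unitaries $u_n\in\CM(\cstar(E))$;
\item $\chi(\gamma)=1$ for every $c$-isolated path $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
1)$\Rightarrow$2) is trivial.

2)$\Rightarrow$3): Let $\gamma$ be $c$-isolated at $v$, and let $\Omega=\set{\mu\gamma^\infty\mid r(\mu)=v}$. There is a representation $\pi$ of $\cstar(E)$ on $\ell^2(\Omega)$ in which $\pi(p_w)$ projects onto the paths with source $w$, and $\pi(s_e)\delta_x=\delta_{ex}$ whenever $r(e)=s(x)$. By Lemma~\ref{lem:words}, the degree
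\[
\deg(\mu\gamma^\infty)=c(\mu)+\IZ c(\gamma)\in\Gamma/\IZ c(\gamma)
\]
is well-defined. By \eqref{eq:fix}, the fixed point algebra preserves the resulting grading of $\ell^2(\Omega)$. As $\gamma$ is $c$-isolated, $\gamma^\infty$ is the only element of $\Omega$ with source $v$ and degree zero. Hence $\delta=\delta_{\gamma^\infty}$ is an eigenvector for $\pi(x_n)$, where $x_n=p_vu_np_v$. Let $\lambda_n$ be the eigenvalue. From $x_n^*x_n\to p_v$ we get $|\lambda_n|\to1$. On the other hand, $x_ns_\gamma-\chi(\gamma)s_\gamma x_n\to0$ and $\pi(s_\gamma)\delta=\delta$, so $(1-\chi(\gamma))\lambda_n\to0$. Thus $\chi(\gamma)=1$.

3)$\Rightarrow$1): Let $F\subset E$ be a finite subgraph and $\eps>0$. It suffices to find an element of $\CU_c$ that implements $\alpha_\chi$ up to $2\eps$ on each $s_e$ with $e\in F^1$. Define $f_\chi\in C(X_F,\IT)$ to be $\chi(e)$ on $Z(e)$ and $1$ on the vertices, so that $\tilde f_\chi s_e=\chi(e)s_e$.

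Choose $N\geq2$ with $8/N\leq\eps$. The set $P\subset X_F$ of periodic points of period less than $N$ is finite. It consists of the vertices and the points $\gamma^\infty$ with $\gamma$ primitive and $|\gamma|<N$. The product of $f_\chi$ over the orbit of $\gamma^\infty$ is $\chi(\gamma)$. Let $\gamma_1^\infty,\dots,\gamma_l^\infty$, with each $\gamma_k$ primitive, represent those orbits in $P$ for which this product is not $1$. By assumption, no $\gamma_k$ is $c$-isolated.

Suppose that $u\in\CU_c$ and $f\in C(X_F,\IT)$ satisfy $\|us_eu^*-\tilde fs_e\|\leq\kappa$ for all $e\in F^1$. Then \eqref{eq:cov} implies $\|[u,s_\mu s_\mu^*]\|\leq2|\mu|\kappa$ for every finite path $\mu$ in $F$. So $u$ almost commutes with any prescribed element of $\iota(C(X_F))$ once $\kappa$ is small, regardless of $f$. We can therefore apply Lemma~\ref{lem:local} successively for $k=1,\dots,l$, and obtain $u_k\in\CU_c$ and $f_k\in C(X_F,\IT)$ such that
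\[
f_k(\gamma_k^\infty)=\chi(\gamma_k),\qquad f_k=1\text{ on }P\setminus\set{\gamma_k^\infty},
\]
\[
\|u_ks_eu_k^*-\tilde f_ks_e\|\leq\frac\eps{2l}\quad(e\in F^1),\qquad\|[u_k,\tilde f_1\cdots\tilde f_{k-1}]\|\leq\frac\eps{2l}.
\]
Put $u=u_l\cdots u_1$ and $f=f_1\cdots f_l$. Then $\|us_eu^*-\tilde fs_e\|\leq\eps$ for all $e\in F^1$.

The function $f_\chi\overline f$ has product $1$ over every orbit in $P$. Lemma~\ref{lem:marker} gives $b\in C(X_F,\IT)$ such that $f'=f\cdot b\cdot\overline{b\circ\tau}$ satisfies $\|f'-f_\chi\|\leq\eps$. By \eqref{eq:cov} we have $\tilde b\tilde fs_e\tilde b^*=\tilde{f'}s_e$. Hence
\[
\|\tilde bu\,s_e\,u^*\tilde b^*-\chi(e)s_e\|\leq2\eps\quad\text{for all }e\in F^1.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:main}
Let $E$ be a countable graph and $G$ a group. The action $\sigma^c$ is strongly approximately inner if and only if $c(\gamma)=0$ for every $c$-isolated path $\gamma$. Every strongly approximately inner action on $\cstar(E)$ by diagonal quasi-free automorphisms is conjugate to one of this form.
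\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to $\chi(e)=c(e)(g)$ for each $g\in G$, and use Proposition~\ref{prop:diag}.
\end{proof}

\begin{cor}\label{cor:K}
Let $E$ be a countable graph.
\begin{enumerate}[label=\textup{\arabic*)},leftmargin=*]
\item An action of a finite abelian group on $\cstar(E)$ by diagonal quasi-free automorphisms is strongly approximately inner if and only if each of its automorphisms is approximately inner.
\item All such actions are strongly approximately inner if and only if $E$ satisfies Condition \textup{(K)}.
\item If $E$ satisfies Condition \textup{(K)}, then every continuous action of $\IT$ by diagonal quasi-free automorphisms is strongly approximately inner.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition~\ref{prop:diag}, we only need to consider the actions $\sigma^c$. For a finite group, Remark~\ref{rem:isolated} shows that the $c$-isolated paths are those that violate Condition (K). They are thus the same as for the trivial group, and 1) follows from Theorem~\ref{main}. This also gives the ``if'' part of 2).

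If $\gamma$ violates Condition (K), then it is a simple cycle. Label one of its edges by the non-trivial character of $\IZ_2$ and all other edges of $E$ trivially. Then $c(\gamma)\neq0$, which proves the converse.

In 3), the labels lie in $\IZ$. If $c(\gamma)\neq0$, then $\IZ/\IZ c(\gamma)$ is finite, so $\gamma$ is not $c$-isolated by Remark~\ref{rem:isolated}.
\end{proof}

\begin{example}
Let $2\leq n<\infty$, and let $G$ act on $\CO_n$ by $\sigma_g(s_i)=\eta_i(g)s_i$. Then $\sigma$ is strongly approximately inner if and only if, for every $i$ with $\eta_i\neq0$, the subgroup $\IZ\eta_i$ contains a sum $\sum_{j\neq i}k_j\eta_j$ with integers $k_j\geq0$ that are not all zero. In particular, the canonical action of $\IT^n$ is not strongly approximately inner, although each of its automorphisms is approximately inner.
\end{example}

\section{Approximate representability}

In this section, $E$ is a finite graph without sinks that satisfies Condition (K). We fix a finite abelian group $G$ with dual $\Gamma$, a labelling $c$, and write $\sigma=\sigma^c$.

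\begin{nota}
Let $C_v=p_v\cstar(E)^\sigma p_v$ and $C=\bigoplus_{v\in E^0}C_v$. Each edge $e$ gives a $*$-homomorphism $x\mapsto s_exs_e^*$ from $C_{r(e)}$ to $C_{s(e)}$, and we denote the induced map on $K_0$ by $e_*$. The shift
\[
\phi(x)=\sum_{e\in E^1}s_exs_e^*
\]
is a unital endomorphism of $C$ with $\phi(x)s_e=s_ex$.

The skew product $E\times_c\Gamma$ has the vertex set $E^0\times\Gamma$ and edges $(e,\eta)$ from $(s(e),\eta)$ to $(r(e),\eta+c(e))$; see \cite{KP}. Let $E_v$ be the subgraph of all vertices and edges that can be reached from $(v,0)$.
\end{nota}

\begin{rem}\label{rem:C}
Let $\mathrm e_{\eta,\eta'}$ be the matrix units of $M_\Gamma(\IC)$. By the gauge-invariant uniqueness theorem, $s_{(e,\eta)}\mapsto s_e\otimes\mathrm e_{\eta,\eta+c(e)}$ embeds $\cstar(E_v)$ into $\cstar(E)\otimes M_\Gamma(\IC)$. By \eqref{eq:fix}, this identifies the full corner given by $p_{(v,0)}$ with $C_v$. Hence $K_0(C_v)$ is the abelian group with a generator $[w,\eta]$ for each vertex of $E_v$ and the relations
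\begin{equation}\label{eq:K0}
[w,\eta]=\sum_{s(e)=w}[r(e),\eta+c(e)];
\end{equation}
see \cite[Chapter~7]{Raeburn}. The class of $s_\mu s_\mu^*\in C_v$ is $[r(\mu),c(\mu)]$. In particular, $[p_v]=[v,0]$ and $e_*[w,\eta]=[w,\eta+c(e)]$.

The graph $E_v$ is finite and has no sinks. It satisfies Condition (K), because the $|\Gamma|$-th power of any closed path in $E$ lifts to a closed path. So $\cstar(E_v)$ is purely infinite of real rank zero \cite{HS}. Being separable and nuclear, it is $\CO_\infty$-stable \cite[Section~9]{KR}.
\end{rem}

\begin{rem}\label{rem:facts}
We use the following known facts. Among separable \cstar-algebras, $\CO_\infty$-stability passes to corners and extensions \cite[Sections~3 and~4]{TW}. In particular, $C$ is $\CO_\infty$-stable. If $B$ is separable, unital and $\CO_\infty$-stable, then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Full projections in $B$ are properly infinite. Every class in $K_0(B)$ is represented by one, and any two with the same class are Murray-von Neumann equivalent \cite{Cuntz}.
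\item The map $\CU(B)/\CU_0(B)\to K_1(B)$ is bijective \cite[Section~2.1]{Phillips00}.
\item The exponential length of $B$ is at most $2\pi$ \cite{Phillips02}. Thus every element of $\CU_0(B)$ is joined to $1$ by a $7$-Lipschitz path $[0,1]\to\CU(B)$.
\end{enumerate}
\end{rem}

For Cuntz algebras, the following cohomology vanishing is contained in \cite[Theorem~3.1]{GI}, which is the equivariant form of R{\o}rdam's theorem \cite{Rordam93}. We follow their scheme, with Theorem~\ref{main} in the role of the Rokhlin property.

\begin{prop}\label{prop:vanish}
For all $u\in\CU_0(C)$ and $\eps>0$ there is $w\in\CU(C)$ with $\|u-w\phi(w)^*\|\leq\eps$.
\end{prop}
\begin{proof}
Choose $n$ with $7/n\leq\eps/2$. We first construct a continuous $n$-periodic map $W:\IR\to\CU(C)$ such that
\begin{equation}\label{eq:loop}
\|W(t+1)-u\phi(W(t))\|\leq7/n\quad\text{for all }t\in\IR.
\end{equation}
Take a path $U:[0,1]\to\CU(C)$ from $1$ to $u$, and extend it to $[0,\infty)$ by $U(t+1)=u\phi(U(t))$. The mapping torus
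\[
\CT=\set{f\in C_b([0,\infty),C)\mid f(t+1)=\phi(f(t))\text{ for all }t\geq0}
\]
is an extension of $C$ by $C_0(0,1)\otimes C$, and is therefore $\CO_\infty$-stable. The formula $X(t)=U(t)^*U(t+n)$ defines a unitary in $\CT$. It belongs to $\CU_0(\CT)$, as one sees by repeating the construction with the path $t\mapsto U(rt)$ from $1$ to $U(r)$, for $r\in[0,1]$. By (c), there is a $7$-Lipschitz path $(X_r)_{r\in[0,1]}$ in $\CU(\CT)$ with $X_0=1$ and $X_1=X$. Set
\[
W(t)=U(t)X_{1-t/n}(t)\quad\text{for }t\in[0,n].
\]
Then $W(0)=U(n)=W(n)$, so $W$ extends periodically. For $t\in[0,n]$ we have
\[
u\phi(W(t))=U(t+1)X_{1-t/n}(t+1).
\]
This gives \eqref{eq:loop} for $t\in[0,n-1]$. Let $t=n-1+t'$ with $t'\in[0,1]$. Then $u\phi(W(t))$ is within $7(1-t')/n$ of $U(t+1)$, while $W(t+1)=W(t')$ is within $7t'/n$ of $U(t')X(t')=U(t+1)$. This proves \eqref{eq:loop}.

Put $z=e^{2\pi i/n}$ and regard $W$ as a function of $\zeta=e^{2\pi it/n}\in\IT$. With $W'(\zeta)=\phi(W(\bar z\zeta))$, the estimate \eqref{eq:loop} reads $\|W-uW'\|\leq7/n$ in $C(\IT)\otimes C$.

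Now consider the labelling $c'(e)=(c(e),1)\in\Gamma\times\IZ$ for the group $G\times\IT$. For every primitive closed path $\gamma$, the subgroup $\IZ c'(\gamma)$ has finite index in $\Gamma\times\IZ$. By Remark~\ref{rem:isolated} and Condition (K), there are no $c'$-isolated paths. Theorem~\ref{main}, applied to the constant map $\chi=z$, thus provides gauge-invariant unitaries $y\in C$ for which all $\|ys_ey^*-zs_e\|$ are arbitrarily small. Note that $y\phi(y)^*=\sum_eys_ey^*s_e^*$. So for any $\kappa>0$ we can arrange $\|\phi(y)-\bar zy\|<\kappa$.

The gauge-invariant part of $C$ is the closure of the increasing union of the finite dimensional algebras
\[
D_k=\operatorname{span}\set{s_\mu s_\nu^*\mid|\mu|=|\nu|=k,\ s(\mu)=s(\nu),\ c(\mu)=c(\nu)}.
\]
We may therefore assume $y\in D_k$ for some $k$. As $D_k$ commutes with $\phi^k(C)$, there is a unital $*$-homomorphism
\[
\Psi:C(\IT)\otimes C\to C,\qquad\Psi(f\otimes x)=f(y)\phi^k(x).
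\]
For $j\in\IZ$ and $x\in C$ we have
\[
\big\|\phi(\Psi(\zeta^j\otimes x))-\Psi((\bar z\zeta)^j\otimes\phi(x))\big\|\leq|j|\kappa\|x\|.
\]
Approximating $W$ by a trigonometric polynomial, we see that $\|\phi(\Psi(W))-\Psi(W')\|\leq\eps/2$ if $\kappa$ is small enough, depending only on $W$ and $\eps$. Then
\[
\|\Psi(W)-\phi^k(u)\phi(\Psi(W))\|\leq7/n+\eps/2\leq\eps.
\]
Hence $w=u\phi(u)\cdots\phi^{k-1}(u)\Psi(W)$ satisfies $\|w-u\phi(w)\|\leq\eps$.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $E$ be a finite graph without sinks that satisfies Condition \textup{(K)}, and let $c$ be a labelling by characters of a finite abelian group $G$. Then $\sigma^c$ is approximately representable if and only if there are elements $x_{v,\eta}\in K_0(C_v)$, for $v\in E^0$ and $\eta\in\Gamma$, such that
\begin{equation}\label{eq:system}
\sum_{\eta\in\Gamma}x_{v,\eta}=[p_v],\qquad x_{v,\eta}=\sum_{s(e)=v}e_*(x_{r(e),\eta-c(e)}).
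\end{equation}
\end{theorem}
\begin{proof}
Suppose that a representation $V_g=\sum_\eta\eta(g)q_\eta$ in $(\cstar(E)^\sigma)_\infty$ implements $\sigma$. Its spectral projections $q_\eta$ commute with every $p_v$, so they lie in $C_\infty$. From $V_gs_e=c(e)(g)s_eV_g$ we get $q_\eta s_e=s_eq_{\eta-c(e)}$, and hence
\[
q_\eta=\sum_es_eq_{\eta-c(e)}s_e^*.
\]
Lift $(q_\eta)_\eta$ to a sequence of partitions of unity by projections in $C$. Far out in the sequence, the last identity holds up to an error less than $1$. The $K_0$-classes of such a partition solve \eqref{eq:system}.

Conversely, let a solution be given and put $x_\eta=(x_{v,\eta})_v\in K_0(C)$. By (a), we find orthogonal full projections in $C$ with the classes $x_\eta$. Their sum is full and has the class $[1]$, so it is equivalent to $1$. We thus obtain full projections $q_\eta\in C$ with $[q_\eta]=x_\eta$ and $\sum_\eta q_\eta=1$. Put
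\[
q'_\eta=\sum_es_eq_{\eta-c(e)}s_e^*\in C.
\]
These projections sum to $1$, and $[q'_\eta]=x_\eta$ by \eqref{eq:system}. They are full, because the ideal generated by $q_\eta'$ contains each $s_eq_{\eta-c(e)}s_e^*$ and hence each $s_es_e^*$. By (a), there is $u\in\CU(C)$ with $uq'_\eta u^*=q_\eta$ for all $\eta$.

Choose an isometry $t\in C$ with $tt^*\leq q_0$. The unitary $tu^*t^*+1-tt^*$ commutes with all $q_\eta$ and has the $K_1$-class $-[u]$. After multiplying $u$ by it from the left, we may assume by (b) that $u\in\CU_0(C)$.

Define $V_g=\sum_\eta\eta(g)q_\eta$ and $d_g=\sum_ec(e)(g)s_es_e^*$. Then $d_g$ commutes with $\phi(C)$, and
\[
u^*V_gu=\sum_\eta\eta(g)q_\eta'=d_g\phi(V_g).
\]
Given $\eps>0$, choose $w$ as in Proposition~\ref{prop:vanish}, so that $\|w^*u-\phi(w)^*\|\leq\eps$. The representation $V_g'=w^*V_gw$ in $C$ then satisfies $\|V_g'-d_g\phi(V'_g)\|\leq2\eps$. Multiplying by $s_e$ from the right gives
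\[
\|V'_gs_e-\sigma_g(s_e)V'_g\|\leq2\eps\quad\text{for all }e\in E^1,\ g\in G.
\]
As $\eps$ was arbitrary, $\sigma$ is approximately representable.
\end{proof}

Let $M_c$ be the abelian group with generators $[w,\eta]$, for $(w,\eta)\in E^0\times\Gamma$, and relations \eqref{eq:K0}. It is a $\Gamma$-module via $t_\xi[w,\eta]=[w,\eta+\xi]$, and it is the $K_0$-group of $\cstar(E\times_c\Gamma)\cong\cstar(E)\rtimes_\sigma G$; see \cite{KP}. Recall that a $\Gamma$-module $M$ is relatively projective if there is an additive map $f:M\to M$ with
\begin{equation}\label{eq:higman}
\sum_{\eta\in\Gamma}t_\eta ft_{-\eta}=\id_M.
\end{equation}
By Higman's criterion \cite{Higman}, this means that $M$ is a direct summand of the induced module $\IZ[\Gamma]\otimes_\IZ M$.

\begin{cor}\label{cor:simple}
In the situation of Theorem~\ref{thm:rep}, suppose that $E$ is strongly connected. Then $\sigma^c$ is approximately representable if and only if $M_c$ is relatively projective.
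\end{cor}
\begin{proof}
Every path in $E$ extends to a closed path with label zero. So $E\times_c\Gamma$ is a disjoint union of strongly connected graphs, which are permuted by $\Gamma$. The group $M_c$ splits accordingly. By Remark~\ref{rem:C}, $K_0(C_v)$ is the summand given by the component of $(v,0)$, and $e_*$ is a restriction of $t_{c(e)}$.

Given elements $x_{v,\eta}\in M_c$, the formula $f[v,-\eta]=t_{-\eta}x_{v,\eta}$ respects the relations \eqref{eq:K0} if and only if the second equation in \eqref{eq:system} holds. The first equation is then equivalent to \eqref{eq:higman}. The requirement $x_{v,\eta}\in K_0(C_v)$ says that $f$ preserves the summands. This can always be arranged, since the block diagonal part of a solution of \eqref{eq:higman} is again a solution.
\end{proof}

We finish by making the criterion explicit in one case. For cyclic groups, these actions were already treated by Izumi \cite{IzumiII}.

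\begin{cor}
Let $G$ be a finite abelian $p$-group acting quasi-freely on $\CO_n$, where $2\leq n<\infty$. Let $m_\eta$ be the multiplicity of $\eta\in\Gamma$ in the span of the generators, and let $p^k$ be the largest power of $p$ dividing $n-1$. The action is approximately representable if and only if $p^k$ divides $m_\eta$ for every $\eta\neq0$.
\end{cor}
\begin{proof}
Here $M_c=\IZ[\Gamma]/(a)$, where $a=1-\sum_\eta m_\eta t_\eta$ has augmentation $1-n$. Write $a=p^jb$ with $b\notin p\IZ[\Gamma]$. Then $j\leq k$, and the stated condition is equivalent to $j=k$.

If $j=k$, then $b$ is a unit in the local ring $\IZ_{(p)}[\Gamma]$. So $M_c$ is the direct sum of $(\IZ/p^k)[\Gamma]$ and a finite module of order prime to $p$. On the first summand, the projection onto the coefficient of $t_0$ solves \eqref{eq:higman}. On the second, multiplication by $|\Gamma|^{-1}$ does.

If $j<k$, then the image $\bar b$ of $b$ in $\IF_p[\Gamma]$ is non-zero and has augmentation zero. Hence the dimension of
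\[
p^jM_c/p^{j+1}M_c\cong\IF_p[\Gamma]/(\bar b)
\]
lies strictly between $0$ and $|\Gamma|$. A solution of \eqref{eq:higman} for $M_c$ would descend to this module and make it projective over the local ring $\IF_p[\Gamma]$, hence free. This is impossible.
\end{proof}

\end{document}
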